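# Inverse problems with local boundary data for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(-\Delta)^a+q$, $0<a<1$, on a bounded smooth set $\Omega\subset\mathbb R^n$, $n\ge2$, and determine $q$ from weighted traces on $\partial\Omega$ alone.

The first result is a fractional Borg–Levinson theorem. The Dirichlet eigenvalues $\lambda_k$ and the traces $\gamma_0(\phi_k/d^a)$ of the eigenfunctions determine $q$, even when finitely many of them are unknown. This holds for all real $q\in L_\infty(\Omega)$ when $a>\frac12$, and for all real $q\in C_0^\infty(\Omega)$ when $a\le\frac12$. There is no smallness or sign condition.

The second result concerns the Calderón problem for large solutions at zero energy. Suppose that $\partial\Omega$ has a nowhere analytic open piece, as a generic smooth boundary does. Then Cauchy data on this piece have the unique continuation property. A single Dirichlet–Neumann pair then determines $\Omega$ and any continuous potential that vanishes near the measurement set.

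## 1. Preface

Inverse problems for $(-\Delta)^a+q$ are mostly studied with data in the exterior of the domain. Ghosh, Salo and Uhlmann [GSU20] proved uniqueness in that setting, and one measurement suffices by [GRSU20]. The proofs use that $u$ and $(-\Delta)^au$ are both known on an open set.

The operator also has a local boundary value problem. Its solutions vanish outside $\overline\Omega$ and behave like $d^{a-1}$ at the boundary, where $d$ is the distance to $\partial\Omega$. These "large" solutions have Dirichlet and Neumann traces [A15, G15, G18]. Thus two classical questions can be posed with data on $\partial\Omega$ only:

1. Do the boundary spectral data determine $q$?
2. Does the Dirichlet-to-Neumann operator determine $q$?

For the Laplacian, the first question was answered by Nachman, Sylvester and Uhlmann [NSU88] and by Novikov [N88], and with incomplete data by Isozaki [I91]. For the fractional Laplacian, Das and Ghosh [DG] obtained uniqueness when $a>\frac12$ and one of the potentials is nonnegative and satisfies smallness conditions. We remove the sign and smallness conditions, allow incomplete data, and treat all $a\in\,]0,1[$. For $a\le\frac12$ the potential is not a small perturbation at high energy, and we recover it from a phase shift.

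On the second question, Ghosh [Gh22] proved uniqueness from boundary responses to *exterior* sources. Gimperlein and Goffeng [GG26] study boundary determination from local data. We know of no earlier global uniqueness theorem for nonanalytic potentials with both source and response on $\partial\Omega$. We prove one for generic smooth boundaries.

Our starting point is the method of Grubb [G20]. There a factorization into order-reducing operators identifies the boundary exponent and leads to a "halfways Green's formula", which pairs large solutions with ordinary ones. We use this formula to pass from spectral data to large solutions. We then construct large solutions of high frequency by a factorization with a parameter. For the second question we use that differentiation lowers the boundary exponent by one, as in [G20, Sect. 5]. It turns a solution with vanishing Cauchy data into a solution of an obstacle problem.

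Some restrictions remain. For $a\le\frac12$ our spectral theorem requires smooth, compactly supported potentials. At zero energy we assume that the potentials vanish near the measurement set, and we leave the case of analytic boundaries open.

**Outline.** Section 2 recalls the needed boundary theory. Section 3 derives an integral identity from the spectral data, and Section 4 introduces the factorization. The Borg–Levinson theorem is proved in Section 5. Section 6 treats unique continuation from the boundary, and Section 7 applies it to the Calderón problem.

## 2. Introduction

Throughout, $L=(-\Delta)^a$, $0<a<1$, and $\Omega\subset\mathbb R^n$, $n\ge2$, is bounded and open with $C^\infty$ boundary. The function $d\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and equals $\operatorname{dist}(x,\partial\Omega)$ near $\partial\Omega$. Functions on $\Omega$ are extended by zero, and $r^+$ denotes restriction to $\Omega$. The boundary value and the interior normal derivative are denoted $\gamma_0$ and $\gamma_1$. Pairings $(\cdot,\cdot)$ are sesquilinear.

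As usual, $\dot H^s(\overline\Omega)$ consists of the elements of $H^s(\mathbb R^n)$ supported in $\overline\Omega$. It contains $C_0^\infty(\Omega)$ densely, and its dual is $\overline H^{-s}(\Omega)=r^+H^{-s}(\mathbb R^n)$. We fix $p\in\,]n/a,\infty[$ and set
$$
B\phi=\Gamma(a)\Gamma(a+1)\,\gamma_0(\phi/d^a).
$$
The following facts are known.

**(A)** Let $(P,\mu)$ be $(L,a)$ or $((1-\Delta)^{a-1},a-1)$. For $s\ge\mu$, $r^+P$ is a homeomorphism from the transmission space $H^{\mu(s)}(\overline\Omega)$ onto $\overline H^{s-2\mu}(\Omega)$. Here $H^{\mu(s)}(\overline\Omega)=\dot H^s(\overline\Omega)$ if $s<\mu+\frac12$. For $a+\frac12<s<a+\frac32$, the map $B\colon H^{a(s)}(\overline\Omega)\to L_2(\partial\Omega)$ is bounded, with kernel $\dot H^s(\overline\Omega)$. See [G15, Sect. 4–5]; bijectivity follows from the Lax–Milgram lemma at $s=\mu$ and regularity.

**(B)** If $\phi\in\dot H^a(\overline\Omega)$ and $r^+L\phi\in L_p(\Omega)$, then $\phi/d^a\in C(\overline\Omega)$, with norm at most $C\|r^+L\phi\|_{L_p}$ [G15]. If also $L\phi=0$ in $O\cap\Omega$ for an open set $O$, then $\phi/d^a\in C^\infty(O\cap\overline\Omega)$ [AR20].

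**(C)** For $f\in C^\infty(\partial\Omega)$ there is a unique $u^f\in d^{a-1}C^\infty(\overline\Omega)$ with $r^+Lu^f=0$ and $\gamma_0(u^f/d^{a-1})=f$ [G15]. It lies in $L_{p'}(\Omega)$. For $\phi$ as in (B), the halfways Green's formula reads
$$
(u^f,r^+L\phi)=(f,B\phi)_{\partial\Omega}.\tag{2.1}
$$
See [A15], [G18, Cor. 4.5], and [G20, Th. 5.1] for the halfspace. The passage from smooth data to $L_p$ is by density and (B).

For real $q\in L_\infty(\Omega)$, let $A_q$ be the selfadjoint Dirichlet realization of $L+q$ in $L_2(\Omega)$, and let $R_q(z)=(A_q-z)^{-1}$. The resolvent also acts in $L_r(\Omega)$, $1<r\le\infty$. By the maximum principle,
$$
|R_q(z)F|\le R_0(0)|F|\quad\text{for }z\le-\|q\|_\infty.\tag{2.2}
$$
Let $\phi_k$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k$ in nondecreasing order. The $\lambda_k$ grow like a power of $k$. By ultracontractivity of the semigroup and (B), $\|\phi_k\|_\infty$ and $\|B\phi_k\|_\infty$ grow at most polynomially.

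In Sections 3 and 5 the potentials are real, and we are in one of two cases:

- **(I)** $a>\frac12$ and $q_1,q_2\in L_\infty(\Omega)$.
- **(II)** $a\le\frac12$ and $q_1,q_2\in C_0^\infty(\Omega)$.

The hypothesis on the spectral data is that, for some $k_0\ge0$ and some choice of eigenbases,
$$
\lambda_k^{(1)}=\lambda_k^{(2)},\qquad B\phi_k^{(1)}=B\phi_k^{(2)}\qquad\text{for all }k>k_0.\tag{2.3}
$$

## 3. Large solutions and the spectral data

For $z$ outside the spectrum of $A_q$, put
$$
u_q^f(z)=u^f+R_q(z)(z-q)u^f\in L_{p'}(\Omega).
$$
It solves $r^+(L+q-z)u=0$. Applying (2.1) to $\phi=R_q(\bar z)F$ gives
$$
(u_q^f(z),F)=(f,BR_q(\bar z)F)_{\partial\Omega},\qquad F\in L_p(\Omega).\tag{3.1}
$$
In case (I) we have $d^{a-1}\in L_2(\Omega)$, so $u_q^f(z)\in L_2(\Omega)$. Then (3.1) extends to $F\in L_2(\Omega)$, by (A) with $s=2a$.

Let $\mathcal N_q(z)$ be the space of solutions of $r^+(L+q-z)u=0$ that lie in $L_2(\Omega)$ in case (I), and in $\dot H^{a-1}(\overline\Omega)$ in case (II). Let $\mathcal F$ denote $L_2(\Omega)$ in case (I), and $C_0^\infty(\Omega)$ in case (II). In case (II), solutions are smooth in $\Omega$ by interior regularity. So in both cases $(q_1-q_2)u\in\mathcal F$ when $u\in\mathcal N_{q_j}(z)$ or $u=u^f_{q_j}(z)$.

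**Lemma 3.1.** *Let $q=q_1$ or $q_2$, and $z\notin\mathbb R$. If $F\in\mathcal F$ is orthogonal to all $u_q^f(z)$, it is orthogonal to $\mathcal N_q(z)$.*

*Proof.* By (3.1), $\phi=R_q(\bar z)F$ has $B\phi=0$. In case (I), (A) gives $\phi\in\dot H^{2a}(\overline\Omega)$.

In case (II), suppose that $\phi\in\dot H^s(\overline\Omega)$ for some $s\ge a$. Then $r^+L\phi=F+(\bar z-q)\phi\in\overline H^s(\Omega)$. By (A) and $B\phi=0$, we get $\phi\in\dot H^{s'}(\overline\Omega)$ whenever $a\le s'\le\min(s+2a,a+1)$ and $s'\ne a+\frac12$. Starting from $s=a$, we reach $\phi\in\dot H^{a+1}(\overline\Omega)$ in finitely many steps.

Approximate $\phi$ in the respective norm by $\varphi_l\in C_0^\infty(\Omega)$. Then $r^+(L+q-\bar z)\varphi_l\to F$ in $L_2(\Omega)$, resp. $\overline H^{1-a}(\Omega)$. Each term of this sequence is orthogonal to $\mathcal N_q(z)$. ∎

**Theorem 3.2.** *Assume (I) or (II), and (2.3). For $z\notin\mathbb R$, the form*
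$$
\mathfrak b(u_1,u_2)=\int_\Omega(q_1-q_2)u_1\bar u_2\,dx,\qquad u_1\in\mathcal N_{q_1}(z),\quad u_2\in\mathcal N_{q_2}(\bar z),
$$
*has rank at most $2k_0$.*

*Proof.* We follow the scheme of [NSU88]. Write $u_j^f$ and $R_j$ for $u_{q_j}^f$ and $R_{q_j}$. For $f,g\in C^\infty(\partial\Omega)$, let
$$
m(z)=\big((q_1-q_2)u_1^f(z),u_2^g(\bar z)\big).
$$
The resolvent identity gives $u_2^f-u_1^f=R_2(z)(q_1-q_2)u_1^f$. Hence, by (3.1),
$$
m(z)=\big(B(u_2^f(z)-u_1^f(z)),g\big)_{\partial\Omega}.
$$
The function $r^+L(u_2^f-u_1^f)$ is holomorphic in $z$ off the two spectra, with values in $L_2$ in case (I) and in $L_p$ in case (II). So $B$ commutes with differentiation in $z$. By (3.1),
$$
\partial_z^Nu_j^f(z)=N!\sum_k\frac{(f,B\phi_k^{(j)})_{\partial\Omega}}{(\lambda_k^{(j)}-z)^{N+1}}\,\phi_k^{(j)}.
$$
For large $N$ this series converges uniformly, also after applying $r^+L$ termwise. By (2.3), $m$ therefore differs by a polynomial from
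$$
m_0(z)=\sum_{j=1,2}(-1)^j\sum_{k\le k_0}\frac{(f,B\phi_k^{(j)})_{\partial\Omega}\,(B\phi_k^{(j)},g)_{\partial\Omega}}{\lambda_k^{(j)}-z}.
$$

Let $z\to-\infty$. By (2.2) and (3.1), $|u_j^f(z)|\le\|f\|_\infty u^1\le Cd^{a-1}$, where $u^1$ is the function in (C) with boundary value $1$. Moreover, for fixed $z_0$,
$$
u_j^f(z)=u_j^f(z_0)+(z-z_0)R_j(z)u_j^f(z_0)\to0\quad\text{in }L_{p'}(\Omega).
$$
In both cases $|q_1-q_2|d^{2a-2}$ is integrable, so $m(z)\to0$ by dominated convergence. Thus $m=m_0$, a form of rank at most $2k_0$ in $(f,g)$.

It follows that every determinant $\det\big(\mathfrak b(u_{1,l},u_{2,l'})\big)$ of size $2k_0+1$ vanishes when its arguments are of the form $u_1^f(z)$ and $u_2^g(\bar z)$. As a function of any one argument, the determinant is a pairing with an element of $\mathcal F$. Lemma 3.1 allows us to replace the arguments, one at a time, by arbitrary elements of $\mathcal N_{q_1}(z)$ and $\mathcal N_{q_2}(\bar z)$. ∎

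## 4. A factorization with a large parameter

Let $h>0$ be small, and put
$$
\kappa=1\pm ih,\qquad z=(\kappa/h)^{2a}.
$$
Then $|\operatorname{Im}z|\ge ch^{1-2a}$, so
$$
\|R_q(z)\|_{L_2\to L_2}\le Ch^{2a-1}.\tag{4.1}
$$
Constants are independent of $h$. We factor
$$
L-z=h^{-2a}(-h^2\Delta-\kappa^2)E,\qquad E=e(hD),\tag{4.2}
$$
where
$$
e(\xi)=\frac{|\xi|^{2a}-\kappa^{2a}}{|\xi|^2-\kappa^2}=\frac{\sin\pi a}{\pi}\int_0^\infty\frac{t^a\,dt}{(t+\kappa^2)(t+|\xi|^2)}.
$$
Quotients of this kind occur in Kwaśnicki's Wiener–Hopf analysis on a halfline [K11]; see also [DFGP26]. The first factor in (4.2) is local. The second has the same leading part, up to scaling, as $(1-\Delta)^{a-1}$, whose boundary exponent $a-1$ is that of the large solutions.

The integral formula shows that $\operatorname{Re}e$ and $|e|$ are both comparable to $\langle\xi\rangle^{2a-2}$. The symbols $e^{\pm1}$ satisfy the usual symbol estimates for $|\xi|\ge\frac12$. Their derivatives of order $l\ge1$ are $O(|\xi|^{2a-l})$ near $0$. By dyadic decomposition, the convolution kernels $k_h$ of $E^{\pm1}$ satisfy
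$$
|\partial^\beta k_h(x)|\le C_\beta h^{2a}|x|^{-n-2a-|\beta|}\quad\text{for }|x|\ge h.\tag{4.3}
$$

By the Lax–Milgram lemma, each $v\in L_2(\mathbb R^n)$ determines a unique $\Pi v\in\dot H^{a-1}(\overline\Omega)$ with $r^+E\Pi v=r^+Ev$, and
$$
\|\langle hD\rangle^{a-1}\Pi v\|_{L_2}\le C\|v\|_{L_2}.\tag{4.4}
$$
Note that $\Pi v=v$ if $v$ is supported in $\overline\Omega$. Since the first factor in (4.2) is local,
$$
r^+(L-z)\Pi v=r^+(L-z)v.\tag{4.5}
$$
Thus $\Pi$ turns solutions in $\Omega$ into solutions supported in $\overline\Omega$.

Below, $K\subset\Omega$ is compact, and an estimate "in $C^\infty$" holds for each derivative.

**Lemma 4.1.** *$1^\circ$ One has $\Pi v-v=O(h^{2a}\|v\|_{L_2})$ in $C^\infty(K)$.*

*$2^\circ$ If $a>\frac12$, then $\|\Pi v\|_{L_2}\le C\|v\|_{L_2}$.*

*Proof.* The function $G=E(\Pi v-v)$ vanishes in $\Omega$, and $\|G\|_{L_2}\le C\|v\|_{L_2}$ by (4.4). Applying (4.3) to $\Pi v-v=E^{-1}G$ gives $1^\circ$.

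For $2^\circ$, let $J=(1-\Delta)^{a-1}$ and $b(\xi)=(h\langle\xi\rangle)^{2-2a}e(h\xi)$. Then $Jb(D)=h^{2-2a}E$. Since $e(\xi)=|\xi|^{2a-2}(1+O(|\xi|^{-2a}))$ for large $\xi$,
$$
|b(\xi)|\le C,\qquad|1-b(\xi)|\le C\langle h\xi\rangle^{-2a}\le C\langle h\xi\rangle^{a-1}.
$$
The equation defining $\Pi v$ can be written
$$
r^+J\Pi v=r^+J\big[b(D)v+(1-b(D))\Pi v\big].
$$
By (4.4), the bracket has $L_2$-norm at most $C\|v\|_{L_2}$. Now use (A) with $\mu=a-1$ and $s=0$. Since $a>\frac12$, it says that $r^+J\colon L_2(\Omega)\to\overline H^{2-2a}(\Omega)$ is a homeomorphism. As $r^+J$ is injective on $\dot H^{a-1}(\overline\Omega)$, the estimate follows. ∎

By a *wave* we mean a family $v=Ae^{i\Phi/h}$ with the following properties. The amplitude $A$ is bounded in $C_0^\infty(\mathbb R^n)$. The phase $\Phi$ is real and bounded in $C^\infty$ near $\operatorname{supp}A$, with $|\nabla\Phi|\ge\frac12$ there.

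**Lemma 4.2.** *Let $v$ be a wave.*

*$1^\circ$ If $A$ vanishes in a fixed neighborhood of $\overline\Omega$, then $Ev=O(h^\infty)$ in $C^\infty(\overline\Omega)$.*

*$2^\circ$ One has $\Pi v-v=O(h^{1/2})$ in $C^\infty(K)$.*

*$3^\circ$ If $a>\frac12$, then $\|\Pi v-v\|_{L_2(\Omega)}\to0$.*

*Proof.* Put $\rho=h^{1-a}$. Choose $\zeta$ equal to $0$ within distance $\rho$ of $\Omega$ and equal to $1$ at distance at least $2\rho$, with $|\partial^\beta\zeta|\le C_\beta\rho^{-|\beta|}$. For $x\in\overline\Omega$, integrate by parts in
$$
E(\zeta v)(x)=\int k_h(x-y)\zeta(y)A(y)e^{i\Phi(y)/h}\,dy.
$$
By (4.3), each integration gains a factor $h/\rho=h^a$. Hence $E(\zeta v)=O(h^\infty)$ in $C^\infty(\overline\Omega)$, which includes $1^\circ$.

Extend $r^+E(\zeta v)$ to a function $G$ that is $O(h^\infty)$ in every $H^s(\mathbb R^n)$. Then $\Pi(\zeta v)=\Pi(E^{-1}G)$. By Lemma 4.1 this is $O(h^\infty)$ in $C^\infty(K)$, and also in $L_2$ if $a>\frac12$.

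Finally, write $v=1_\Omega v+v'+\zeta v$. Here $v'$ vanishes in $\Omega$, and $\|v'\|_{L_2}\le C\rho^{1/2}$. In $\Omega$ we have $\Pi v-v=\Pi v'+\Pi(\zeta v)$. Applying Lemma 4.1 to $v'$ gives $3^\circ$. It also gives $2^\circ$, since $h^{2a}\rho^{1/2}\le h^{1/2}$. ∎

## 5. The Borg–Levinson theorem

**Theorem 5.1.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and smooth. Let $q_1,q_2$ be real, in $L_\infty(\Omega)$ if $\frac12<a<1$ and in $C_0^\infty(\Omega)$ if $0<a\le\frac12$. If, for all but finitely many $k$,*
$$
\lambda_k^{(1)}=\lambda_k^{(2)}\quad\text{and}\quad\gamma_0(\phi_k^{(1)}/d^a)=\gamma_0(\phi_k^{(2)}/d^a),
$$
*then $q_1=q_2$.*

*Proof.* Write $x=(x',x_n)$. We show that
$$
\Psi(x')=\int_{\mathbb R}(q_1-q_2)(x',x_n)\,dx_n
$$
vanishes. The same argument applies after any rotation, so the Fourier transform of $q_1-q_2$ then vanishes on every hyperplane through $0$.

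Objects with index $1$ are formed with $\kappa=1+ih$ and $z_1=z$. Objects with index $2$ are formed with $\bar\kappa$ and $z_2=\bar z$.

**Case (I).** We use the complex plane waves of [I91]. Let $\chi\in C_0^\infty(\mathbb R^n)$ equal $1$ near $\overline\Omega$. For $\xi\in\mathbb R^{n-1}$, put
$$
\theta=\big(h\xi,(1-h^2|\xi|^2)^{1/2}\big),\qquad v=\chi e^{i\kappa\theta\cdot x/h}.
$$
Both $v$ and $(-h^2\Delta-\kappa^2)v$ are waves, and the latter vanishes near $\overline\Omega$. By (4.2) and Lemma 4.2, $r^+(L-z)v=O(h^\infty)$. Hence, by (4.5) and Lemma 4.1,
$$
r^+(L+q_1-z)\Pi v=q_1\Pi v+O(h^\infty)
$$
is bounded in $L_2(\Omega)$. Subtract $R_{q_1}(z)$ of this function from $\Pi v$, to get $u_1\in\mathcal N_{q_1}(z)$. Since $a>\frac12$, (4.1) and Lemma 4.2 give $\|u_1-v\|_{L_2(\Omega)}\to0$.

Construct $u_2\in\mathcal N_{q_2}(\bar z)$ in the same way from $\eta\in\mathbb R^{n-1}$. As $h\to0$,
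$$
\mathfrak b(u_1,u_2)\to\int\Psi(x')e^{i(\xi-\eta)\cdot x'}\,dx'.
$$
By Theorem 3.2, the form $\int\Psi\alpha_1\bar\alpha_2\,dx'$ has rank at most $2k_0$ on finite sums of exponentials. These are dense in $L_2$ of a ball containing $\operatorname{supp}\Psi$. A multiplication operator of finite rank on this space is zero, so $\Psi=0$.

**Case (II).** Put $\varepsilon=h^{2a}\ge h$. Choose $R$ with $\overline\Omega\subset\{|x|<R\}$, and let $K$ contain the supports of $q_1$ and $q_2$ in its interior.

*Step 1. Approximate solutions on $\mathbb R^n$.* For small $\varepsilon$, the method of characteristics solves
$$
|\nabla\Phi_j|^{2a}+\varepsilon q_j=1,\qquad\Phi_j=x_n\ \text{ for }x_n\le-R,
$$
in the slab $|x_n|\le4R$. The solution is smooth in $(x,\varepsilon)$, and
$$
\Phi_j=x_n-\frac{\varepsilon}{2a}\int_{-\infty}^{x_n}q_j(x',t)\,dt+O(\varepsilon^2)\quad\text{in }C^\infty.\tag{5.1}
$$
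For a wave with phase $\Phi_j$, the stationary phase expansion gives
$$
h^{2a}L(Ae^{i\Phi_j/h})\sim e^{i\Phi_j/h}\Big(|\nabla\Phi_j|^{2a}A+\frac hi(V_j\cdot\nabla A+c_jA)+\sum_{l\ge2}h^lT_{j,l}A\Big)\tag{5.2}
$$
in $L_2(\mathbb R^n)$. Here $V_j=2ae_n+O(\varepsilon)$, $c_j=O(\varepsilon)$, and the $T_{j,l}$ are differential operators with coefficients bounded in $C^\infty$. The singularity of $|\xi|^{2a}$ at $0$ contributes $O(h^\infty)$, because the Fourier transform of a wave is $O(h^\infty)$ for $|h\xi|\le\frac14$.

Let $\alpha_j\in C_0^\infty(\mathbb R^{n-1})$ be real. Solve finitely many transport equations, using $(1\pm ih)^{2a}=1\pm2aih+O(h^2)$, and cut off in $3R<|x_n|<4R$. This gives waves $v_j=A_je^{i\Phi_j/h}$ such that, for $|x_n|\le3R$,
$$
\begin{gathered}
(L+q_j-z_j)v_j=O(h^3)\ \text{ in }L_2,\\
A_1=\alpha_1(x')e^{-x_n}+O(\varepsilon),\qquad A_2=\alpha_2(x')e^{x_n}+O(\varepsilon).
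\end{gathered}\tag{5.3}
$$

*Step 2. Exact large solutions.* We drop the index $j$. By (4.5),
$$
r^+(L+q-z)\Pi v=r^+(L+q-z)v+F_0,\qquad F_0=q(\Pi v-v).
$$
By Lemma 4.2, $F_0=O(h^{1/2})$ in $C_0^\infty(K)$. This error does not oscillate, so it can be removed by a Neumann series. Fix an integer $M$ with $2aM\ge3$, and define successively
$$
w_l=\sum_{i=0}^{M-1}z^{-i-1}(L+q)^iF_l,\qquad F_{l+1}=q(\Pi w_l-w_l).
$$
The operators $L+q$ act here on $\bigcap_sH^s(\mathbb R^n)$. Lemma 4.1 gives $F_l=O(h^{1/2+4al})$ in $C_0^\infty(K)$, and (4.5) gives
$$
r^+(L+q-z)\Pi w_l=F_{l+1}-F_l+z^{-M}r^+(L+q)^MF_l.
$$
Therefore $\tilde u=\Pi(v+w_0+\dots+w_{M-1})$ satisfies $r^+(L+q-z)\tilde u=O(h^3)$ in $L_2(\Omega)$. Also, $b=\tilde u-v$ is $O(h^{1/2})$ in $C^\infty(K)$.

Removing the last error with (4.1), we obtain $u_j\in\mathcal N_{q_j}(z_j)$ with $u_j=v_j+b_j+O(h^2)$ in $L_2(K)$. The integrals of $(q_1-q_2)v_1\bar b_2$ and $(q_1-q_2)b_1\bar v_2$ are $O(h^\infty)$ by nonstationary phase. Thus
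$$
\mathfrak b(u_1,u_2)=\int(q_1-q_2)v_1\bar v_2\,dx+O(h).\tag{5.4}
$$

*Step 3. The phase shift.* Let $\chi\in C_0^\infty(]-2R,2R[)$ be real and equal to $1$ on $[-R,R]$, regarded as a function of $x_n$. By (5.3),
$$
\big((L+q_1-z)v_1,\chi v_2\big)-\big(\chi v_1,(L+q_2-\bar z)v_2\big)=O(h^3).
$$
So the integral in (5.4) equals $([L,\chi]v_1,v_2)+O(h^3)$. By (5.2),
$$
[L,\chi]v_1=h^{1-2a}\big(-i(V_1\cdot\nabla\chi)v_1+O(h)\big)\quad\text{in }L_2.
$$
Consequently
$$
\frac{i}{2a}h^{2a-1}\mathfrak b(u_1,u_2)=\int\chi'(x_n)\alpha_1\alpha_2\,e^{i(\Phi_1-\Phi_2)/h}\,dx+O(\varepsilon).\tag{5.5}
$$
The region $x_n\le-R$ contributes $\int\alpha_1\alpha_2\,dx'$. For $x_n\ge R$, (5.1) gives
$$
(\Phi_1-\Phi_2)/h=-h^{2a-1}\big(\Psi/2a+O(\varepsilon)\big),
$$
with the remainder estimated in $C^\infty$.

Suppose that $\Psi\ne0$. As $\Psi$ is smooth with compact support, there is a nonempty open set on which $\nabla\Psi\ne0$ and $0<|\Psi|<\pi$. Take $\alpha_1,\alpha_2$ supported in it. As $h\to0$, the right-hand side of (5.5) tends to
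$$
\int\alpha_1\alpha_2(1-e^{-i\Psi})\,dx'\quad\text{if }a=\tfrac12,\qquad\int\alpha_1\alpha_2\,dx'\quad\text{if }a<\tfrac12.
$$
The second limit follows from nonstationary phase in $x'$.

Let $\alpha_1$ and $\alpha_2$ run through the same $2k_0+1$ nonzero functions with disjoint supports. The limiting matrix is diagonal, and its diagonal entries have positive real part. It is therefore invertible, which contradicts Theorem 3.2. Hence $\Psi=0$. ∎

## 6. Unique continuation from the boundary

We call a nonempty open set $\Sigma\subset\partial\Omega$ *nowhere analytic* if no nonempty open subset of it is a real-analytic hypersurface. An example is a piece of the graph
$$
x_n=\sum_{j\ge1}e^{-2^{j/2}}\cos(2^jx_1).
$$
Nowhere analytic functions form a residual subset of $C^\infty$. So the condition is generic, and it can be achieved by an arbitrarily small smooth perturbation near any boundary point.

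**Theorem 6.1.** *Let $O\subset\mathbb R^n$ be open, with $\Sigma=O\cap\partial\Omega$ nowhere analytic. Let $w\in L_1(\mathbb R^n)$ have compact support. Assume that $w=0$ in $O\setminus\Omega$ and $w/d^a\in C^\infty(O\cap\overline\Omega)$. If*
$$
Lw=0\ \text{ in }O\cap\Omega,\qquad\gamma_0(w/d^a)=0\ \text{ on }\Sigma,
$$
*then $w=0$ on $\mathbb R^n$.*

The use of free boundary regularity to exclude overdetermined solutions is familiar from scattering theory; see Cakoni and Vogelius [CV23] and Salo and Shahgholian [SS21]. We use the following theorem of Koch, Rüland and Shi [KRS19]. It is local, being formulated for the Caffarelli–Silvestre extension in a halfball.

**(D)** If $W$ solves the obstacle problem $\min\{W,LW\}=0$ near a regular free boundary point $x_0$, then $\partial\{W>0\}$ is real-analytic near $x_0$.

Here *regular* means that the Almgren frequency at $x_0$ is $1+a$. At any other free boundary point the frequency is at least $2$, so that $W=O(|x-x_0|^2)$ [CSS08].

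We also need a variant of known strong unique continuation results; compare [DFV22] and [GSU20].

**Lemma 6.2.** *Let $w\in L_1(\mathbb R^n)$ be real with compact support, and $C^\infty$ near $x_0$. Assume that $w\,Lw=0$ and $(\nabla w)\,Lw=0$ near $x_0$, and that $w$ and $Lw$ vanish to infinite order at $x_0$. Then $w=0$.*

*Proof.* Let $U(x,y)$, $y>0$, be the extension of $w$ from [CS07]. It solves $\operatorname{div}(y^{1-2a}\nabla U)=0$, and its $x$-derivatives are bounded near $(x_0,0)$. Integrating the equation twice in $y$ gives
$$
U(x,y)=w(x)-c_ay^{2a}Lw(x)-\int_0^yt^{2a-1}\int_0^t\sigma^{1-2a}\Delta_xU(x,\sigma)\,d\sigma\,dt.
$$
By iteration, $U$ equals, up to $O(y^{2N})$, a linear combination of the terms $y^{2l}\Delta^lw$ and $y^{2a+2l}\Delta^lLw$ with $l<N$. Hence $U$ vanishes to infinite order at $(x_0,0)$.

The terms on $\{y=0\}$ in the energy and Rellich identities are multiples of $w\,Lw$ and $((x-x_0)\cdot\nabla w)\,Lw$, and these vanish. So the Almgren frequency of $U$ at $(x_0,0)$ is monotone [CS07, Sect. 6]. This bounds the order of vanishing, unless $U=0$ near $(x_0,0)$. Since $U$ is analytic for $y>0$, we conclude that $U=0$. ∎

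*Proof of Theorem 6.1.* We may take $w$ real. Suppose first that $w/d^a$ vanishes to infinite order on $\Sigma$. Then $w$ and $Lw$ are smooth in $O$. The first vanishes on one side of $\Sigma$, and the second on the other. Lemma 6.2 gives $w=0$.

Otherwise, there is a smallest $k$ such that the $k$th normal derivative of $w/d^a$ is not identically zero on $\Sigma$. By hypothesis, $k\ge1$. After a possible change of sign, there is a point $x_0\in\Sigma$ near which $w=d^{a+k}v$ in $\Omega$, with $v$ smooth up to the boundary and $v(x_0)>0$.

Let $\nu$ be the interior normal at $x_0$, regarded as a constant vector. Put $W=\partial_\nu^{k-1}w$, a distribution with compact support. Near $x_0$ it vanishes outside $\Omega$, and in $\Omega$ it satisfies
$$
LW=0,\qquad W=d^{a+1}v_1,\qquad\partial_\nu W=d^av_2,\tag{6.1}
$$
with $v_1,v_2$ smooth and positive up to the boundary. In particular, $W$ is $C^{1+a}$ near $x_0$. So $LW$ is continuous there and vanishes on $\Sigma$.

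Let $x\notin\overline\Omega$ be close to $x_0$, and put $\delta=\operatorname{dist}(x,\Omega)$. Let $\psi\ge0$ be a fixed cutoff function with small support, equal to $1$ near $x_0$. By (6.1),
$$
\partial_\nu LW(x)=-c_{n,a}\int\frac{\psi(y)\,\partial_\nu W(y)}{|x-y|^{n+2a}}\,dy+O(1)\le-c\delta^{-a}+C<0.
$$
Integrating from $x$ in the direction $\nu$ until $\Sigma$ is reached, we find $LW(x)>0$.

Thus $\min\{W,LW\}=0$ near $x_0$, with free boundary $\Sigma$. By (6.1), $W$ is not $O(|x-x_0|^2)$, so $x_0$ is a regular point. By (D), $\Sigma$ is analytic near $x_0$, a contradiction. ∎

## 7. The Calderón problem with local data

Let $O\subset\mathbb R^n$ be open, and put $\Sigma=O\cap\partial\Omega$. Let $q\in L_\infty(\Omega)$ be real, with $q=0$ in $O\cap\Omega$, and assume that $0$ is not an eigenvalue of $A_q$.

For $f\in C_0^\infty(\Sigma)$, the function $qu^f$ is bounded, since $u^f=O(d^a)$ away from $\operatorname{supp}f$. By (B) and (C), the large solution
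$$
u=u_q^f(0)=u^f-R_q(0)(qu^f)
$$
has $u/d^{a-1}\in C^\infty(O\cap\overline\Omega)$, with boundary value $f$ on $\Sigma$. We define the Dirichlet-to-Neumann operator by
$$
\Lambda_{\Omega,q}f=\gamma_1(u/d^{a-1})|_\Sigma.
$$
When $q$ has compact support in $\Omega$, one may take $\Sigma=\partial\Omega$.

**Theorem 7.1.** *Let $0<a<1$. Let $(\Omega_j,q_j)$, $j=1,2$, be as above, with $\Omega_1\cap O=\Omega_2\cap O$. Let $\Sigma_0\subset\Sigma$ be nowhere analytic, and write $\Lambda_j=\Lambda_{\Omega_j,q_j}$.*

*$1^\circ$ If $\Lambda_1f=\Lambda_2f$ on $\Sigma_0$ for one nonzero $f\in C_0^\infty(\Sigma)$, then $\Omega_1=\Omega_2$. If $q_1$ and $q_2$ are continuous, then also $q_1=q_2$.*

*$2^\circ$ If $\Lambda_1f=\Lambda_2f$ on $\Sigma_0$ for all $f\in C_0^\infty(\Sigma_0)$, then $q_1=q_2$ without the continuity assumption.*

*Proof.* With Theorem 6.1 available, we can argue as in [GSU20, GRSU20]. Let $u_1,u_2$ be the large solutions with datum $f$, and put $w=u_1-u_2$. Their Dirichlet traces on $\Sigma$ agree, so $w/d^a$ is smooth up to $\Sigma$, with
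$$
\gamma_0(w/d^a)=\Lambda_1f-\Lambda_2f=0\quad\text{on }\Sigma_0.
$$
Moreover, $Lw=0$ in $O\cap\Omega_1$. By Theorem 6.1, $u_1=u_2$ on $\mathbb R^n$.

Since $u_1\ne0$, Lemma 6.2 shows that $u_1$ and $Lu_1$ cannot both vanish on a nonempty open set. On $\Omega_1\setminus\overline\Omega_2$ we have $u_1=u_2=0$ and $Lu_1=-q_1u_1=0$. So this set is empty. By symmetry and smoothness of the boundaries, $\Omega_1=\Omega_2$.

Subtracting the equations now gives
$$
(q_1-q_2)u_1=0.\tag{7.1}
$$
If the potentials are continuous, $u_1$ and $Lu_1$ vanish on the open set $\{q_1\ne q_2\}$, which is therefore empty. This proves $1^\circ$.

For $2^\circ$, put $\phi=R_{q_1}(0)(q_1-q_2)$. By (7.1) and (3.1), $(f,B\phi)_{\partial\Omega}=0$ for all $f\in C_0^\infty(\Sigma_0)$. Also, $L\phi=0$ in $O\cap\Omega_1$. By (B) and Theorem 6.1, $\phi=0$. Hence $q_1=q_2$. ∎

**Remark 7.2.** The condition on the boundary cannot be omitted from Theorem 6.1 or from Theorem 7.1, $1^\circ$. Let $\Omega$ be a ball, and take a nonzero radial $F\in C_0^\infty(\Omega)$ orthogonal to $u^1$. Then $w=R_0(0)F$ is nonzero and satisfies $Lw=0$ in $\Omega$ near the boundary. Its trace $Bw$ is constant, and it is zero by (2.1). Likewise, for $f=1$ and radial $q\ge0$ with compact support, $\Lambda_{\Omega,q}f$ is a single real number depending continuously on $q$. It cannot distinguish the members of a two-parameter family of such potentials.

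## References

[A15] N. Abatangelo, *Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian*, Discrete Contin. Dyn. Syst. 35 (2015).

[AR20] N. Abatangelo and X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020).

[CS07] L. Caffarelli and L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007).

[CSS08] L. Caffarelli, S. Salsa and L. Silvestre, *Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian*, Invent. Math. 171 (2008).

[CV23] F. Cakoni and M. Vogelius, *Singularities almost always scatter: regularity results for non-scattering inhomogeneities*, Comm. Pure Appl. Math. 76 (2023).

[DFGP26] N. De Nitti, X. Fernández-Real, F. Grube and H. Prasad, *Superharmonicity of the fractional ground state*, arXiv:2608.11686.

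[DFV22] A. De Luca, V. Felli and S. Vita, *Strong unique continuation and local asymptotics at the boundary for fractional elliptic equations*, Adv. Math. 400 (2022).

[DG] S. Das and T. Ghosh, *Fractional Borg–Levinson problem with small non-negative potential of small growth*, preprint.

[G15] G. Grubb, *Fractional Laplacians on domains, a development of Hörmander's theory of $\mu$-transmission pseudodifferential operators*, Adv. Math. 268 (2015).

[G18] G. Grubb, *Green's formula and a Dirichlet-to-Neumann operator for fractional-order pseudodifferential operators*, Comm. Partial Differential Equations 43 (2018).

[G20] G. Grubb, *Integration by parts for nonsymmetric fractional-order operators on a halfspace*, arXiv preprint, December 2020.

[GG26] H. Gimperlein and M. Goffeng, *Boundary determination from local boundary data for a fractional Calderón problem*, arXiv:2606.25044.

[Gh22] T. Ghosh, *A non-local inverse problem with boundary response*, Rev. Mat. Iberoam. 38 (2022).

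[GRSU20] T. Ghosh, A. Rüland, M. Salo and G. Uhlmann, *Uniqueness and reconstruction for the fractional Calderón problem with a single measurement*, J. Funct. Anal. 279 (2020).

[GSU20] T. Ghosh, M. Salo and G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020).

[I91] H. Isozaki, *Some remarks on the multi-dimensional Borg–Levinson theorem*, J. Math. Kyoto Univ. 31 (1991).

[K11] M. Kwaśnicki, *Spectral analysis of subordinate Brownian motions on the half-line*, Studia Math. 206 (2011).

[KRS19] H. Koch, A. Rüland and W. Shi, *Higher regularity for the fractional thin obstacle problem*, New York J. Math. 25 (2019).

[N88] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. 22 (1988).

[NSU88] A. Nachman, J. Sylvester and G. Uhlmann, *An $n$-dimensional Borg–Levinson theorem*, Comm. Math. Phys. 115 (1988).

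[SS21] M. Salo and H. Shahgholian, *Free boundary methods and non-scattering phenomena*, Res. Math. Sci. 8 (2021).
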